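\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sla}{\operatorname{sl}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Potentials with prescribed algebraic levels]{Quasi-exactly solvable
potentials with prescribed algebraic levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\sla(2)$ algebraization of the sextic and Razavy potentials yields their
lowest levels. We show that beyond this algebraization any finite set of levels
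can occur (of one parity, in the sextic case). For every such set and every
value of the coupling, we obtain a non-singular extension of the potential in
which the chosen levels are algebraic. Outside a finite set of couplings no
other level is algebraic, and the new sextic potentials are not Darboux
transforms of Lie-algebraic ones. The codimension of the invariant polynomial
space equals the number of pairs formed by a chosen level and a lower skipped
one. At strong coupling this codimension is minimal and the potential is unique.
The case of codimension one settles a question on missing levels left open by
G\'omez-Ullate, Kamran and Milson.
\end{abstract}

\maketitle

\section{Introduction}

A Schr\"odinger operator is quasi-exactly solvable (QES) when a finite part of
its spectrum can be found by diagonalizing a matrix. The classical source of such
operators is the Lie-algebraic method \cite{T,GKO}. After a change of variable
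and a gauge transformation, the Hamiltonian becomes a quadratic expression in the
$\sla(2)$ generators
\[
z^2D_z-nz,\qquad zD_z-\frac n2,\qquad D_z,
\]
and so it preserves the space $\cP_n$ of polynomials of degree at most $n$. For
the sextic oscillator and for Razavy's hyperbolic potential \cite{R}, the method
also tells us \emph{which} levels have been found. A polynomial in $\cP_n$ has at
most $n$ zeros, so by Sturm's theorem the $n+1$ algebraic states are the lowest
ones (of a given parity, for the sextic).

G\'omez-Ullate, Kamran and Milson \cite{GKM06} showed that the Lie-algebraic
method does not account for all QES operators. They gave a hyperbolic and a sextic
example, each preserving a subspace of codimension one in $\cP_n$. In their
computations the algebraic sector skipped the level just below its highest member.
They expected this for all $n$, but did not prove it. The operators of codimension
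one were then classified in \cite{GKM07}.

Much of the later progress in higher codimension has come from Darboux
transformations. In the exactly solvable setting these account for everything,
since every exceptional orthogonal polynomial system is a Darboux transform of a
classical one \cite{GGM}. Darboux transforms of QES potentials are studied in
\cite{GV,HV,LMZ}. Gibbons and Veselov \cite{GV} also found that a sextic potential
with trivial monodromy may have a quasi-rational eigenfunction without being such
a transform. Further QES families have recently been obtained from the Bethe
ansatz \cite{LMPZ1} and from spaces of monomials \cite{LMPZ2}. In another
direction, supersymmetric methods give potentials with two arbitrary known states
\cite{Tk}, or with three known states \cite{KT}. To our knowledge, it has not been
determined which sets of levels can form the algebraic sector of a QES potential.

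In this paper we show that every finite set can. The potentials are first
constructed at strong coupling, where their complex poles gather at the zeros of a
Wronskian of Hermite polynomials. This picture is due to Conti and Masoero
\cite{CM}, who found it for the monster potentials of the ODE/IM correspondence.
Their perturbative analysis covers zeros of multiplicity at most six. We use a
formal Crum transformation, which is insensitive to multiplicities, and then follow
a real algebraic curve to reach all values of the coupling.

Section \ref{sec:main} presents the potentials and the main theorem. Sections
\ref{sec:spaces}--\ref{sec:all} contain the construction, and Section
\ref{sec:darboux} shows that the sextic potentials lie beyond the reach of Darboux
transformations. In Section \ref{sec:ex} we return to the examples of
\cite{GKM06}.

\section{Potentials with prescribed algebraic levels}\label{sec:main}

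Fix an integer $d\ge1$ and consider the Schr\"odinger operator
\begin{equation}\label{eq:H}
H=-D_{xx}+V,\qquad V=P(x)-2D_{xx}\log\tau(z),
\end{equation}
where $\tau$ is a monic polynomial of degree $N$. We treat two cases in parallel.
Each depends on a coupling $t$, whose physical range is an interval $I$.
\[
\begin{array}{c|c|c}
 & \text{sextic case} & \text{hyperbolic case}\\ \hline
z & x^2 & e^x\\
\sigma,\ p & \sigma=2,\quad p\in\{0,1\} & \sigma=1,\quad p=0\\
I & \R & (0,\infty)\\
W & x^4/4+tx^2/2 & t\cosh x\\
\mu & x^pe^{-W} & e^{-(d-1)x/2}e^{-W}\\
P & x^2(x^2+t)^2-(4d+2p-1)x^2 & t^2\sinh^2x-td(\cosh x-1)
\end{array}
\]
For $\tau=1$ these are the sextic and Razavy potentials. The gauge transformed
operator $T_0=\mu^{-1}(-D_{xx}+P)\mu$ is, respectively,
\begin{align*}
T_0&=-4zD_{zz}+(4z^2+4tz-4p-2)D_z-4(d-1)z+(2p+1)t,\\
T_0&=-\Big(zD_z-\frac{d-1}2\Big)^2+t(z^2-1)D_z-t(d-1)z+td,
\end{align*}
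and it preserves $\cP_{d-1}$.

For the moment let $t$ and $\tau$ be complex, with $t\,\tau(0)\neq0$ in the
hyperbolic case. We call $\tau$ \emph{admissible} if $V$ has trivial monodromy,
that is, if all solutions of $H\psi=E\psi$ are meromorphic on $\C$ for all $E$. We
call $\tau$ \emph{regular} if, in addition, $t\in I$ and $\tau$ is real with no
zeros in $[0,\infty)$. Then $V$ is smooth and confining on $\R$, and $H$ has simple
eigenvalues $E_0<E_1<\cdots$.

A solution is \emph{elementary} if its logarithmic derivative is rational in $x$
(sextic case) or in $e^x$ (hyperbolic case). A level $E_\nu$ is \emph{algebraic} if
its eigenfunction is elementary. We shall see that then
\[
\nu=p+\sigma k
\]
for an integer $k\ge0$, which we call the \emph{index} of the level. Thus the index
numbers all the levels in the hyperbolic case, and those of parity $p$ in the
sextic case.

For a set $K$ of $r$ non-negative integers, put
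\[
\|K\|=\sum_{k\in K}k-\binom r2=\#\{(l,k): 0\le l<k,\ l\notin K,\ k\in K\}.
\]
Let $\theta_K$ be the Wronskian of the Hermite polynomials $h_k$, $k\in K$,
normalized to be monic. Its degree is $\|K\|$. Finally, let $x_1=i\sqrt t$ in the
sextic case and $x_1=i\pi$ in the hyperbolic case.

\begin{theorem}\label{thm:main}
Let $S$ be any set of $d$ non-negative integers and let $N=\|S\|$. In either case
there exist a finite set $F\subset I$ and, for every $t\in I$, a regular polynomial
$\tau_t$ of degree $N$ with the following properties.
\begin{enumerate}
\item[(a)] Every level with index in $S$ is algebraic. The eigenfunctions are
$\mu\,q_k(z)/\tau_t(z)$, $k\in S$, where the $q_k$ span a subspace of codimension
$N$ in $\cP_{N+d-1}$.
\item[(b)] If $t\notin F$, no other level is algebraic.
\item[(c)] In the sextic case, if $N\ge1$ and $t\notin F$, no chain of rational
Darboux transformations takes $V$ to a Lie-algebraic sextic potential
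$x^6+c_4x^4+c_2x^2+c_0+c_{-2}x^{-2}$.
\item[(d)] For all large $t$, $\tau_t$ is the only regular polynomial of degree at
most $N$ for which the indices in $S$ are all algebraic. As $t\to\infty$ the poles
of $V$ are
\[
x_1+\frac{y_i+o(1)}{\sqrt{\sigma t}},\qquad \theta_S(y_i)=0,
\]
together with their images under $x\mapsto-x$ (sextic case) or under translation by
$2\pi i\Z$ (hyperbolic case).
\end{enumerate}
If $N\le d$, one can take $F$ to be empty.
\end{theorem}

The Lie-algebraic potentials correspond to $S=\{0,\dots,d-1\}$, and the potentials
computed in \cite{GKM06} to $S=\{0,\dots,d-2,d\}$.

\section{Invariant spaces and the position of the poles}\label{sec:spaces}

In this Section we describe the algebraic sector of an admissible potential and
obtain some control over its poles.

We use the criterion of Duistermaat and Gr\"unbaum \cite{DG}. A potential
$\sum_{j\ge-2}v_j(x-\xi)^j$ has two independent Laurent series solutions for all
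$E$ (equivalently, for infinitely many $E$) if and only if
\begin{equation}\label{eq:DG}
v_{-2}=m(m+1),\qquad v_{-1}=v_1=v_3=\dots=v_{2m-1}=0
\end{equation}
for an integer $m\ge0$. This is a formal statement, valid over any algebraically
closed field of characteristic zero. At such a pole of \eqref{eq:H}, the function
$\tau(z(x))$ vanishes to order $m(m+1)/2$. As in \cite{HHV}, consider the space of
germs
\[
\cM_\xi=\Big\{\sum_{j\ge-m}c_j(x-\xi)^j:\ c_{-m+1}=c_{-m+3}=\dots=c_{m-1}=0\Big\}.
\]
By \eqref{eq:DG}, $\cM_\xi$ is invariant under $H$ and contains all local solutions.
The square of any of its elements has zero residue.

\begin{lemma}\label{lem:U}
Let $\tau$ be admissible of degree $N$, with $\tau(0)\ne0$. Let $U$ be the space of
functions $\mu q(z)/\tau(z)$, $q\in\cP_{N+d-1}$, which belong to $\cM_\xi$ at every
pole $\xi$.
\begin{enumerate}
\item[(i)] If $q_1,\dots,q_r$ correspond to elements of $U$, then $\tau^{r-1}$
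divides $\Wr_z(q_1,\dots,q_r)$.
\item[(ii)] $HU\subset U$ and $\dim U\ge d$, with equality if $N\le d$.
\item[(iii)] If $\tau$ is regular, $U$ is the span of the algebraic eigenfunctions.
Each of these has $p+\sigma k$ real zeros, with $k\le N+d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The orders occurring in $\cM_\xi$ are $-m,-m+2,\dots,m,m+1,m+2,\dots$. The
Wronskian of germs of orders $o_0<o_1<\cdots$ has order $\sum(o_i-i)$, which here
is at least $-m(m+1)/2$. The claim follows from
\[
\Wr_x(\mu q_1/\tau,\dots,\mu q_r/\tau)
=(\mu/\tau)^r\,(dz/dx)^{r(r-1)/2}\,\Wr_z(q_1,\dots,q_r).
\]

(ii) The difference $V-P$ is rational in $z$, regular at $0$ and zero at infinity.
The operator $T_0$ preserves the rational functions that are regular at $0$ and
$O(z^{d-1})$ at infinity. Together with $H\cM_\xi\subset\cM_\xi$, this gives
$HU\subset U$. A zero of $\tau$ of multiplicity $m(m+1)/2$ imposes that many linear
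conditions on $q$, so $\dim U\ge d$. If $\dim U>d$, apply (i) to $d+1$ independent
polynomials. Their Wronskian has degree at most $(d+1)(N-1)$, so
$dN\le(d+1)(N-1)$, that is, $N>d$.

(iii) The operator $H$ is symmetric on $U\subset L_2(\R)$, so $U$ is spanned by
eigenfunctions, and these are elementary. Conversely, let $\psi$ be an elementary
eigenfunction. Since $\psi$ is meromorphic, $\rho=\psi'/\psi$ has simple poles with
integer residues. The equation $\rho'+\rho^2=V-E$ and square integrability give
\[
\rho=-W'+\frac{2d+p-2}{x}+O(x^{-2})\qquad\text{or}\qquad
\rho=-W'\pm\frac{d-1}2+O(e^{-|x|})
\]
as $x\to\pm\infty$, in the two cases respectively. In the sextic case $\psi$ also
has a definite parity. Hence $\psi/\mu$ is rational in $z$, regular at $0$ and of
degree $d-1$ at infinity. As $\psi\in\cM_\xi$ at each pole, $\psi\in U$. Finally,
$k$ is the number of positive zeros of $q$.
\end{proof}

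\begin{lemma}\label{lem:bound}
Fix $N$. For $t$ in a compact subset of $\C$ (sextic case) or of $\C^*$ (hyperbolic
case), the zeros of all admissible $\tau$ stay in a compact subset of $\C$,
respectively $\C^*$. For real $t\to\infty$, every pole of $V$ lies within
$O(t^{-1/2})$ of the set $\{0,\pm i\sqrt{t/3},\pm i\sqrt t\}$, respectively
$\frac{i\pi}2\Z$.
\end{lemma}

\begin{proof}
Let $\xi$ be a pole and let $\delta>0$ be small. There is a circle centred at $\xi$,
of radius at most $C\delta$, whose distance from every pole is at least $\delta$.
Here and below the constants are independent of $\tau$, $t$ and $\delta$. On this
circle $v=V-P$ satisfies $|v|\le C\delta^{-2}$. By \eqref{eq:DG}, $V^2$ has no
residues, so
\[
0=\oint V^2\,dx=8\pi i\sum P'(\xi_i)+\oint v^2\,dx,
\]
where the sum is over the enclosed zeros of $\tau(z(x))$, with multiplicity.
Therefore
\begin{equation}\label{eq:est}
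|P'(\xi)|\le C\delta^{-3}+C\delta\max_{|x-\xi|\le C\delta}|P''(x)|.
\end{equation}
With $\delta$ small and fixed, this bounds $|\xi|$ in the sextic case and
$|\operatorname{Re}\xi|$ in the hyperbolic case. For large $t$ take
$\delta=t^{-1/2}$. Writing $\xi=\sqrt t\,w$ in the sextic case, we obtain from
\eqref{eq:est}
\[
|w(3w^2+1)(w^2+1)|\le Ct^{-1}(1+|w|)^4
\qquad\text{or}\qquad
|\sinh2\xi|\le Ct^{-1/2}e^{2|\operatorname{Re}\xi|}.
\]
The functions on the left have simple zeros, and the second assertion follows.
\end{proof}

The next lemma shows that poles cannot reach the real axis. Its proof uses the
indefinite inner product of Grinevich and Novikov \cite{GN}.

\begin{lemma}\label{lem:limit}
On a disc, let $V_n=P_n+\sum_{i=1}^M2(x-\xi_{i,n})^{-2}$, where the $P_n$ are
holomorphic and converge locally uniformly, and the $\xi_{i,n}$ converge inside the
disc. If every $V_n$ has trivial monodromy, so has the limit $V$. If moreover every
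$V_n$ is real and free of poles on the real axis, then $V$ has no real poles.
\end{lemma}

\begin{proof}
The monodromy along a small circle around a pole $\xi$ of $V$ is a limit of identity
matrices. Since $\xi$ is a regular singular point, all solutions are meromorphic
there.

Suppose now that $\xi$ is real. For a fixed real $E$ there is a real solution
$\psi\sim(x-\xi)^{-m}$, with $m\ge1$. Let $\gamma$ be the upper semicircle from
$\xi-r$ to $\xi+r$, and let $\psi_n$ be the solution for $V_n$ with the same Cauchy
data as $\psi$ at $\xi-r$. Since $\psi_n^2$ has no residues,
\[
\int_\gamma\psi^2\,dx=\lim\int_\gamma\psi_n^2\,dx
=\lim\int_{\xi-r}^{\xi+r}\psi_n^2\,dx\ \ge0 .
\]
But the left side equals $-2r^{1-2m}/(2m-1)+O(r^{2-2m})$, which is negative for
small $r$.
\end{proof}

Let $\cZ$ be the set of admissible pairs $(t,\tau)$ with $\deg\tau=N$. For each
pattern of multiplicities, \eqref{eq:DG} is a system of algebraic equations in $t$
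and the zeros of $\tau(x^2)$, respectively $\tau(z)$. So $\cZ$ is constructible. It
is closed by Lemma \ref{lem:limit}, and hence algebraic. Its fibres over $t$ are
bounded by Lemma \ref{lem:bound}, and hence finite. In particular $\dim\cZ\le1$.

\section{The algebraic levels at strong coupling}\label{sec:strong}

When $t$ is large, $H$ resembles an extended harmonic oscillator both near $x=0$
and near $x=x_1$. The real well at $0$ numbers the levels, while the complex well at
$x_1$ decides which of them are algebraic.

\subsection{Extensions of the harmonic oscillator}

We recall Crum's transformation \cite{Cr}. Let $\phi_1,\dots,\phi_r$ be solutions of
$L\phi_i=e_i\phi_i$ with distinct $e_i$ and with Wronskian $\omega$. Put
\[
\tilde L=L-2(\log\omega)'',\qquad Qf=\frac{\Wr(\phi_1,\dots,\phi_r,f)}{\omega},\qquad
\phi_i^*=\frac{\Wr(\phi_j:j\ne i)}{\omega}.
\]
Then $QL=\tilde LQ$, and the formal adjoint satisfies $Q^\dagger\tilde L=LQ^\dagger$.
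The $\phi_i^*$ span $\ker Q^\dagger$, and
\begin{equation}\label{eq:crum}
\tilde L\phi_i^*=e_i\phi_i^*,\qquad \Wr(\phi_1^*,\dots,\phi_r^*)=\pm1/\omega,\qquad
\phi_i^{**}=\pm\phi_i .
\end{equation}

From now on $\phi_k=e^{-y^2/2}h_k(y)$. For a set $K$ of $r$ non-negative integers,
let
\[
L_K=-D_{yy}+y^2-2D_{yy}\log\theta_K ,
\]
so that $L_K+2r$ is the Crum transform of $L_\emptyset$ by the $\phi_k$, $k\in K$.
List the set
\[
J_K=\{m-r:\ m\in K\ \text{ or }\ m\in\Z_{<0}\}
\]
as $j_1>j_2>\cdots$. Then
\begin{equation}\label{eq:J}
j_i\ge-i,\qquad \sum_{i\ge1}(j_i+i)=\|K\| .
\end{equation}
The polynomial $\theta_K$ depends only on $J_K$, because $h_k'=2kh_{k-1}$. We need
four facts.

\begin{enumerate}
\item[(O1)] If $\theta$ is a monic polynomial and $y^2-2D_{yy}\log\theta$ has trivial
monodromy, then $\theta=\theta_K$ for some $K$ (Oblomkov \cite{O}).
\item[(O2)] If $\theta_K$ has no real zeros, the spectrum of $L_K$ on $\R$ consists of
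the numbers $2(m-r)+1$ with $m\ge0$, $m\notin K$ (see \cite{Ad}). Thus the $\nu$-th
eigenvalue is $2(\nu-a_\nu)+1$, where $a_0\ge a_1\ge\dots\ge0$ and $\sum a_\nu=\|K\|$.
Here $a_\nu$ counts the elements of $K$ above the $\nu$-th such $m$.
\item[(O3)] If $R\ne0$ is rational and $\psi=e^{y^2/2}R$ satisfies
$L_K\psi=(2j+1)\psi$, then $j\in J_K$. If $j\ge-r$, then $\psi$ is a multiple of
$\phi^*_{j+r}$.
\item[(O4)] If $R\neq0$ is rational and $\psi=e^{-y^2/2}R$ satisfies $L_K\psi=e\psi$,
then $R$ has degree at least $-r$ at infinity.
\end{enumerate}

To prove (O3), note that $Q^\dagger\psi$ solves the oscillator equation with
eigenvalue $2(j+r)+1$, and so equals $e^{y^2/2}$ times a polynomial. If it is
non-zero, $j+r$ is a negative integer. Otherwise $\psi\in\ker Q^\dagger$. In (O4),
let $j$ be the degree of $R$, so that $e=2j+1$. The kernel of $Q^\dagger$ consists of
rational multiples of $e^{y^2/2}$. Hence $Q^\dagger\psi$ is a non-zero polynomial
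multiple of $e^{-y^2/2}$, and $j+r\ge0$.

\subsection{Matching the two wells}

Put $\eps=t^{-1/2}$, and introduce near $x_1$ the variables $y$ and $\zeta$ by
\[
x=x_1+\frac{\eps y}{\sqrt\sigma},\qquad
\zeta=\frac{z+t}{i\sqrt2}\ \ \text{(sextic)},\qquad
\zeta=-\frac{z+1}{\eps}\ \ \text{(hyperbolic)}.
\]
Let $\vartheta$ be the monic polynomial for which $\vartheta(\zeta)$ is proportional
to $\tau(z)$. Then
\begin{equation}\label{eq:hat}
H=P(x_1)+\sigma t\,\hat H,\qquad
\hat H=-D_{yy}+\hat P(y)-2D_{yy}\log\vartheta(\zeta),
\end{equation}
where $\hat P=(P(x)-P(x_1))/\sigma t$. A direct calculation gives
$P(x_1)=(2\sigma d+2p+1-\sigma)t$ and
\[
\hat P=y^2+O(\eps),\qquad \zeta=y+O(\eps),\qquad
e^{-y^2/2}\mu(x)/\mu(x_1)=1+O(\eps).
\]
These three functions are convergent power series in $\eps$ whose coefficients are
polynomials in $y$.

\begin{proposition}\label{prop:match}
Let $t_n\to+\infty$, let $\tau_n$ be regular polynomials of a fixed degree $M$, and
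let $S$ have $d$ elements.
\begin{enumerate}
\item[(i)] If the indices in $S$ are algebraic for all $n$, then $M\ge\|S\|$. If
$M=\|S\|$, then $\vartheta_n\to\theta_S$.
\item[(ii)] If $\vartheta_n\to\theta_S$, then for large $n$ the set of algebraic
indices is exactly $S$. For $k\in S$, the corresponding eigenvalue of $\hat H$ tends
to $2(k-d)+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may pass to subsequences. So assume that, both in the variable $x/\eps$ and in the
variable $y$, each pole either converges or tends to infinity. By Lemma
\ref{lem:limit} and (O1), $H/t$ tends to some $L_{K_0}$ in the first variable, and
$\theta_{K_0}$ has no real zeros. Likewise $\hat H$ tends to some $L_{K_1}$. Counting
the zeros of $\tau_n$, we have
\begin{equation}\label{eq:count}
\|K_0\|/\sigma+\|K_1\|\le M .
\end{equation}

By Lemma \ref{lem:bound}, each pole is either within $O(\eps)$ of $0$ or at distance
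at least $1$ from $\R$. Also $P/t\ge\frac12(x/\eps)^2$ on $\R$ for large $t$. Hence
on the real line the potentials $V/t$ converge locally uniformly in $x/\eps$, and are
bounded below by $\frac12(x/\eps)^2-C$. The min-max principle and (O2) give
\[
E_\nu/t\to2(\nu-a_\nu)+1,\qquad \sum a_\nu=\|K_0\| .
\]

Suppose that the level $\nu=p+\sigma k$ is algebraic along the subsequence. By
\eqref{eq:hat}, the corresponding eigenvalue of $\hat H$ tends to $2j(k)+1$, where
\begin{equation}\label{eq:jk}
j(k)=k-d-a_\nu/\sigma .
\end{equation}
The eigenfunction is $\mu(x)/\mu(x_1)$ times a quotient of two polynomials in $\zeta$
of bounded degree. Normalize the coefficient vector of each polynomial to length one.
Along a further subsequence, the eigenfunction then tends to a non-zero solution
$e^{y^2/2}R(y)$ for $L_{K_1}$. By (O3), $j(k)\in J_{K_1}$. Note also that $j(k)$ is
strictly increasing in $k$.

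(i) Sum \eqref{eq:jk} over $S$, and use \eqref{eq:J} and \eqref{eq:count}:
\[
\|S\|=\sum_{k\in S}j(k)+\binom{d+1}2+\frac1\sigma\sum_{k\in S}a_{p+\sigma k}
\le\|K_1\|+\frac{\|K_0\|}\sigma\le M .
\]
Suppose that equality holds. Then the $j(k)$ are the $d$ largest elements of
$J_{K_1}$, we have $j_i=-i$ for $i>d$, and $a_\nu=0$ unless $\nu\in p+\sigma S$. If
$a_0>0$, then $p=0$ and $0\in S$, and \eqref{eq:jk} gives $j(0)<-d$. This contradicts
\eqref{eq:J}. So all the $a_\nu$ vanish, $\|K_1\|=M$ and $J_{K_1}=J_S$. Therefore
$\vartheta_n\to\theta_S$.

(ii) Here we can take $K_0=\emptyset$ and $K_1=S$. An index $k$ that is algebraic for
infinitely many $n$ satisfies $k-d\in J_S$, so $k\in S$. By Lemma \ref{lem:U}, the
algebraic indices are bounded and there are at least $d$ of them.
\end{proof}

\subsection{Construction of the potential}

\begin{proposition}\label{prop:branch}
Let $N=\|S\|$. For all large $t$ there is exactly one regular polynomial $\tau_t$ of
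degree $N$ for which the indices in $S$ are algebraic. Its coefficients are algebraic
functions of $t$, given by convergent Laurent series in $\eps$.
\end{proposition}

\begin{proof}
\emph{Step 1: a formal equation.} Let $\eta=\eps^{1/\ell}$ for an integer $\ell\ge1$,
and let $\cR=\C[y][[\eta]]=\C[\zeta][[\eta]]$. For $u=\sum_{n\ge1}u_n\eta^n\in\eta\cR$,
Rayleigh--Schr\"odinger theory gives formal eigenfunctions
\[
\phi_k[u]\in\phi_k+\eta\,e^{-y^2/2}\cR\qquad\text{of}\qquad L[u]=-D_{yy}+y^2+u .
\]
They are unique up to factors in $1+\eta\C[[\eta]]$. Division with remainder, order by
order, gives a unique factorization
\begin{equation}\label{eq:fact}
\Wr(\phi_k[u]:k\in S)=c\,e^{-dy^2/2+g}\,\vartheta(\zeta),\qquad g\in\eta\cR .
\end{equation}
Here $c\ne0$ is the leading coefficient of $\Wr(h_k:k\in S)$, and $\vartheta$ is monic
of degree $N$ over $\C[[\eta]]$ and reduces to $\theta_S$ at $\eta=0$. Neither
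$\vartheta$ nor $g''$ depends on the normalization of the $\phi_k[u]$. The Crum
transform of $L[u]$ by these functions is $\hat H+2d$ precisely when
\begin{equation}\label{eq:formal}
u-2g''=\hat P-y^2 .
\end{equation}

We claim that \eqref{eq:formal} has exactly one solution $u$. At order $\eta^n$, the
term $u_n$ contributes to $e^{y^2/2}\phi_k[u]$ a polynomial that is linear in $u_n$
and has degree at most $k+\deg u_n$. Its contribution to $e^{dy^2/2}$ times the
Wronskian therefore has degree at most $N+\deg u_n$. Its contribution $\Lambda u_n$ to
$g$ is the quotient of this polynomial by $c\,\theta_S$, so
$\deg\Lambda u_n\le\deg u_n$. Thus \eqref{eq:formal} at order $\eta^n$ reads
\[
u_n-2(\Lambda u_n)''=\text{a polynomial determined by }u_1,\dots,u_{n-1}.
\]
The left side is the identity plus a linear operator that lowers degrees, so it is a
bijection of $\C[y]$. This proves the claim. As $\ell$ was arbitrary, the solution is
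a series in $\eps$.

\emph{Step 2: existence.} Let $\tau$ correspond to the polynomial $\vartheta$ just
obtained, and let $\mathbb K$ be the field of formal Puiseux series in $\eps$. For a
suitable $\ell$, each zero of $\vartheta$ is $\zeta(y_i)$ with $y_i\in\C[[\eta]]$.
Taylor expansion at $y_i$ maps $\cR$ into $\mathbb K[[y-y_i]]$ and commutes with
$D_y$. For each eigenvalue in $\mathbb K$, the operator $L[u]$ has two independent
power series solutions at $y_i$. Except for $d$ eigenvalues, Crum's operator $Q$ takes
them to two independent Laurent series solutions for $\hat H+2d$. So \eqref{eq:DG}
holds at these poles, and at the other poles by symmetry.

Thus $(t,\tau)$ is a $\mathbb K$-point of $\cZ$. Since $\dim\cZ\le1$, the coefficients
of $\tau$ are algebraic over $\C(t)$. The series therefore converge, and they define
admissible polynomials $\tau_t$ for large $t$.

Consider the antilinear involution $f(y)\mapsto\overline{f(-\bar y)}$ in the sextic
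case, or $f(y)\mapsto\overline{f(\bar y)}$ in the hyperbolic case, with $\eps$ real.
It fixes $\hat P$ and $z$, and sends $\phi_k$ to $\pm\phi_k$. By the uniqueness in
Step 1, $\tau_t$ is real. Its zeros are $-t+O(1)$, respectively $-1+O(\eps)$, so it is
regular for large $t$. By Proposition \ref{prop:match}(ii), its set of algebraic
indices is $S$.

\emph{Step 3: uniqueness.} For large $t$, the points of $\cZ$ are given by finitely
many convergent Puiseux series. Let $\tilde\tau$ be one of them, and suppose that
along a sequence $t_n\to\infty$ it is regular and the indices in $S$ are algebraic. We
must show that $\tilde\tau=\tau$.

By Proposition \ref{prop:match}(i), $\tilde\vartheta$ is a power series in some $\eta$
and reduces to $\theta_S$. The algebraic energies and the polynomials $q_k$ solve a
finite eigenvalue problem whose coefficients are algebraic in $t$. Along a
subsequence they are therefore given by Puiseux series too. By Proposition
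\ref{prop:match}(ii) and (O3), after enlarging $\ell$ we can normalize the
eigenfunctions so that
\[
\psi_k=\frac{\mu(x)}{\mu(x_1)}\,\frac{\hat q_k(\zeta)}{\tilde\vartheta(\zeta)},\qquad
\hat q_k\in\C[[\eta]][\zeta],\qquad \psi_k|_{\eta=0}=\phi_k^*\qquad(k\in S).
\]
Since $\tilde\vartheta$ is monic, Lemma \ref{lem:U}(i) shows that the Wronskian in $y$
of any $r$ of the $\psi_k$ lies in $e^{ry^2/2}\cR/\tilde\vartheta$. For $r=d$, its value
at $\eta=0$ is given by \eqref{eq:crum}, and so
\[
\Wr(\psi_k:k\in S)=\pm c^{-1}e^{dy^2/2-g}/\tilde\vartheta(\zeta)
\qquad\text{for some } g\in\eta\cR .
\]
Hence the Crum transform of $\hat H+2d$ by the $\psi_k$ is $L[u]$, with
$u=\hat P-y^2+2g''$. Its eigenfunctions $\psi_k^*$ lie in $e^{-y^2/2}\cR$ and reduce to
$\pm\phi_k$. Their Wronskian is $\pm c\,e^{-dy^2/2+g}\tilde\vartheta(\zeta)$. Comparison
with \eqref{eq:fact} shows that $u$ solves \eqref{eq:formal}. By Step 1,
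$\tilde\vartheta=\vartheta$.
\end{proof}

Propositions \ref{prop:match} and \ref{prop:branch} prove part (d) of Theorem
\ref{thm:main}.

\section{Continuation to all values of the coupling}\label{sec:all}

In this Section we prove parts (a) and (b).

\begin{lemma}\label{lem:persist}
Along a real-analytic arc of regular pairs $(t,\tau)$, a level that is algebraic on
some subarc is algebraic on the whole arc.
\end{lemma}

\begin{proof}
The operators form an analytic family with a common form domain, so the simple
eigenvalue $E_\nu$ is analytic along the arc \cite[Chapter VII]{K}. By Lemma
\ref{lem:U}, the level is algebraic if and only if $(H-E_\nu)(\mu q/\tau)=0$ has a
non-zero solution $q\in\cP_{N+d-1}$. This is a finite linear system with analytic
coefficients. If its maximal minors vanish on a subarc, they vanish identically.
\end{proof}

Let $\cC\subset\cZ$ be the Zariski closure of the branch $(t,\tau_t)$ of Proposition
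\ref{prop:branch}. It is an irreducible curve defined over $\R$. The real points of its
smooth projective model form finitely many analytic circles, on which $t$ and the
coefficients of $\tau$ are real meromorphic functions. The branch lifts to one of these
circles, and $t$ has a pole on that circle. Let $\Gamma$ be the largest open arc which
contains the branch and on which $t\in I$.

By Lemma \ref{lem:bound}, the coefficients of $\tau$ have no poles on $\Gamma$, and in
the hyperbolic case $\tau(0)\ne0$ there. So every point of $\Gamma$ gives an admissible
pair. Regularity is an open condition on $\Gamma$, and it is closed by Lemma
\ref{lem:limit}. It therefore holds on all of $\Gamma$. By Lemma \ref{lem:persist}, the
indices in $S$ are algebraic on all of $\Gamma$.

At one end of $\Gamma$ we have $t\to+\infty$. At the other end, $t$ also tends to an
endpoint of $I$. If that endpoint were $+\infty$, the uniqueness in Proposition
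\ref{prop:branch} would show that two disjoint subarcs of $\Gamma$ cover the same
infinite set of points of $\cC$. This is impossible, because the smooth model maps
birationally onto $\cC$. Hence $t$ takes every value in $I$ on $\Gamma$. For the values
of $t$ not covered by Proposition \ref{prop:branch}, we let $\tau_t$ be given by any
point of $\Gamma$ above $t$. This proves (a).

Consider the points of $\cC$ at which solutions $\mu q/\tau$, $q\in\cP_{N+d-1}$, exist
for more than $d$ energies. They form a constructible set. By Proposition
\ref{prop:match}(ii), this set misses infinitely many points of the irreducible curve
$\cC$, so it is finite. Including its values of $t$ in $F$ proves (b). If $N\le d$, no
exception is needed, by Lemma \ref{lem:U}(ii).

\section{Sextic potentials which are not Darboux transforms}\label{sec:darboux}

We now prove part (c). A \emph{rational Darboux transformation} replaces $V$ by
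$V-2(\log\psi)''$, where $\psi$ is an elementary solution at some complex energy. It
preserves trivial monodromy. It also preserves the set $\Sigma$ of energies at which an
elementary solution exists. Indeed, $D_x-\psi'/\psi$ carries over the elementary
solutions at all other energies, while $1/\psi$ is a new solution which generates the
inverse transformation.

Consider the potentials with trivial monodromy that have, up to a constant, the form
\begin{equation}\label{eq:class}
x^2(x^2+t)^2-(4\delta+2\alpha)x^2+\frac{\alpha^2-1/4}{x^2}-2D_{xx}\log\tau(x^2),
\end{equation}
with $\delta\in\Z$, $\alpha\in\frac12+\Z$, $\tau(0)\ne0$ and $\deg\tau=M$. Our
potentials have $(\delta,\alpha,M)=(d,p-\frac12,N)$.

By the Riccati equation, an elementary solution for \eqref{eq:class} is $e^{\mp W}R(x)$,
with $R$ rational of degree $\pm(2\delta+\alpha)-\frac32$. Its Wronskian with its own
reflection is a constant and also a rational multiple of $e^{\mp2W}$. So this Wronskian
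vanishes, and $R$ has a definite parity. The two exponents at $0$ differ by the odd
integer $2\alpha$, and only one of them has the right parity. Hence the solution is
\begin{equation}\label{eq:elem}
e^{\mp W}x^{1/2\pm\alpha}\,\frac{q(x^2)}{\tau(x^2)},\qquad q(0)\neq0,\qquad
\deg q=M\pm\delta-1 .
\end{equation}
The transformed potential is again of the form \eqref{eq:class}, with $q$ in place of
$\tau$ and
\[
(\delta,\alpha,M)\longmapsto(\delta\mp2,\ \alpha\pm1,\ M\pm\delta-1).
\]
Therefore $\delta^2+4M$, $\delta+2\alpha$ and the parity of $\delta$ are invariants.

Suppose that $N\ge1$ and that a chain leads from $V$ to a potential with $M=0$. Then
$\delta^2=d^2+4N$, so $|\delta|\ge d+2$ and $N>d$. This already proves (c) for all $t$
when $N\le d$. In general there are at most two possible final pairs $(\delta,\alpha)$.
Choose the sign so that $\pm\delta>0$. The final operator preserves
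$e^{\mp W}x^{1/2\pm\alpha}\cP_{|\delta|-1}(x^2)$. Up to a scalar, it acts there as
$\pm4t\operatorname{diag}(0,1,\dots,|\delta|-1)$ plus a matrix independent of $t$. Its
eigenvalues are thus distinct for all but finitely many $t$. For these $t$, the set
$\Sigma$ has at least $d+2$ elements.

It remains to show that, for our potential, $\Sigma$ has only $d$ elements when $t$ lies
outside a finite set. By (b), the upper sign in \eqref{eq:elem} gives $d$ energies. The
existence of a solution with the lower sign is a constructible condition on $\cC$, so it
suffices to exclude it on the branch for large $t$. Suppose that such solutions exist
along a sequence $t_n\to\infty$. Normalizing $q$ as in the proof of Proposition
\ref{prop:match}, we obtain a limit $e^{-y^2/2}R(y)$, where $R\ne0$ has degree at most
$(N-d-1)-N<-d$. The eigenvalues of $\hat H$ converge because the functions do, so the
limit is a solution for $L_S$. This contradicts (O4), and completes the proof of Theorem
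\ref{thm:main}. \qed

\section{The missing levels in low codimension}\label{sec:ex}

In the following examples $N\le d$. There are then exactly $d$ algebraic levels, and by
Lemma \ref{lem:persist} their indices are constant along any analytic arc of regular
pairs. It is enough to identify them at large $t$.

\subsection{The hyperbolic potential of codimension one}

The polynomial $\tau=z+1$ is regular for all $t>0$, since $V$ is even about $i\pi$. With
$d=2n$ and $t=-2A$ we obtain, up to a constant, the first potential of \cite{GKM06}:
\[
V=2A^2\cosh2x+4An\cosh x-\tfrac12\sech^2(x/2),\qquad A<0 .
\]
Here $\vartheta=\theta_S$ for $S=\{0,\dots,d-2,d\}$. By Proposition
\ref{prop:match}(ii), the algebraic levels are $E_0,\dots,E_{2n-2}$ and $E_{2n}$, for all
$n\ge1$ and all $A<0$. This is the gap conjectured in \cite{GKM06}. For this particular
potential, the result can also be read off from the two $\sla(2)$ sectors of opposite
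parity listed in \cite{GKM07}.

\subsection{The sextic potential of codimension one}

Let $\tau=z+s$ with $s>0$. Condition \eqref{eq:DG} reads $2\xi^3P'(\xi)=1$ at
$\xi^2=-s$, that is,
\[
t=2s\pm\sqrt{s^2+4d+2p-1+\frac1{4s^2}} .
\]
Each sign gives an analytic arc of regular pairs. For the minus sign, $t-s\to0$ as
$s\to\infty$, so $\vartheta(y)\to y$ and the algebraic indices are $\{0,\dots,d-2,d\}$.
For the plus sign, $t\sim3s$ and $\vartheta$ does not converge. By Proposition
\ref{prop:match}(i) the set of algebraic indices then satisfies $\|S\|=0$, so there is no
gap.

The second potential of \cite{GKM06} is
\[
V=A^2x^6+2ABx^4+\big(B^2+[(-1)^p-4n]A\big)x^2+4\frac{x^2-1}{(x^2+1)^2},
\]
where $A$ and $B$ depend on a real parameter $a$ through
\[
A=\frac{a\big(a-(-1)^p/2\big)}{n-a},\qquad
B-2A=\frac{a^2-2na+(-1)^pn/2}{n-a}.
\]
Its gauge factor is normalizable for $A>0$. Rescaling $x$ gives our potential with $d=n$,
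$s=\sqrt A$ and $t=B/\sqrt A$. Hence, for $A>0$, \emph{the level of index $n-1$ is
skipped if $B<2A$, and no level is skipped if $B>2A$.} The first alternative holds for
$\frac12<a<n$, which includes the value $a=0.8$ computed in \cite{GKM06}. The second holds
for $a<-\frac12$. So the gap expected there occurs for every $n$, but only on part of the
family.

\subsection{Two hyperbolic potentials of codimension two}

Let $d\ge2$ and $\tau=z^2+2bz+1$, with $b>0$ and $b\ne1$, so that
\[
V=t^2\sinh^2x-td(\cosh x-1)-2D_{xx}\log(\cosh x+b).
\]
Condition \eqref{eq:DG} becomes
\[
2t\,(b^2-1)^2\,(2t+d/b)=1 .
\]
For each $t>0$ this equation has one simple root $b>1$ and one simple root $0<b<1$. As
$t\to\infty$ we have $b^2-1\sim\pm1/(2t)$, so $\vartheta(y)\to y^2\mp\frac12$. These
limits are $\theta_S$ for
\[
S=\{0,\dots,d-2,\,d+1\}\qquad\text{and}\qquad S=\{0,\dots,d-3,\,d-1,\,d\},
\]
respectively. For $d=2$, the algebraic levels are $E_0,E_3$ for the first root and
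$E_1,E_2$ for the second. In the latter case the ground state is not algebraic.

\section{Discussion}

The gap observed in \cite{GKM06} is the first instance of a general phenomenon. Once the
invariant space is allowed to have arbitrary codimension, the algebraic levels can be
placed anywhere in the spectrum. Part (c) of Theorem \ref{thm:main} shows that, in every
positive codimension, the classification of exceptional orthogonal polynomials by Darboux
transformations has no QES analogue. We have stated it only for the sextic family, because
the hyperbolic potential of codimension one is also Lie-algebraic in the variable
$\cosh x$.

Two points remain open. We have proved that $\tau_t$ is unique and of least degree only
for large $t$. When $N>d$, we have not ruled out finitely many couplings at which an
additional level becomes algebraic. We expect that neither restriction is necessary. It
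would also be of interest to carry the construction over to the periodic and elliptic QES
families.

\begin{thebibliography}{99}

\bibitem{Ad} V.~E.~Adler, A modification of Crum's method, \emph{Theor. Math. Phys.}
\textbf{101} (1994), 1381--1386.

\bibitem{CM} R.~Conti and D.~Masoero, Counting monster potentials, \emph{JHEP}
\textbf{02} (2021), 059; arXiv:2009.14638.

\bibitem{Cr} M.~M.~Crum, Associated Sturm--Liouville systems, \emph{Quart. J. Math.}
\textbf{6} (1955), 121--127.

\bibitem{DG} J.~J.~Duistermaat and F.~A.~Gr\"unbaum, Differential equations in the
spectral parameter, \emph{Comm. Math. Phys.} \textbf{103} (1986), 177--240.

\bibitem{GGM} M.~\'A.~Garc\'ia-Ferrero, D.~G\'omez-Ullate and R.~Milson, A Bochner type
characterization theorem for exceptional orthogonal polynomials, \emph{J. Math. Anal.
Appl.} \textbf{472} (2019), 584--626; arXiv:1603.04358.

\bibitem{GV} J.~Gibbons and A.~P.~Veselov, On the rational monodromy-free potentials with
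sextic growth, \emph{J. Math. Phys.} \textbf{50} (2009), 013513; arXiv:0807.3501.

\bibitem{GKM06} D.~G\'omez-Ullate, N.~Kamran and R.~Milson, Quasi-exact solvability beyond
the $\sla(2)$ algebraization, arXiv:nlin/0601053.

\bibitem{GKM07} D.~G\'omez-Ullate, N.~Kamran and R.~Milson, Quasi-exact solvability in a
general polynomial setting, \emph{Inverse Problems} \textbf{23} (2007), 1915--1942;
arXiv:nlin/0610065.

\bibitem{GKO} A.~Gonz\'alez-L\'opez, N.~Kamran and P.~J.~Olver, Normalizability of
one-dimensional quasi-exactly solvable Schr\"odinger operators, \emph{Comm. Math. Phys.}
\textbf{153} (1993), 117--146.

\bibitem{GN} P.~G.~Grinevich and S.~P.~Novikov, Singular soliton operators and indefinite
metrics, arXiv:1103.2505.

\bibitem{HHV} W.~A.~Haese-Hill, M.~A.~Halln\"as and A.~P.~Veselov, Complex exceptional
orthogonal polynomials and quasi-invariance, arXiv:1509.07008.

\bibitem{HV} A.~D.~Hemery and A.~P.~Veselov, Whittaker--Hill equation and semifinite-gap
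Schr\"odinger operators, \emph{J. Math. Phys.} \textbf{51} (2010), 072108;
arXiv:0906.1697.

\bibitem{K} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer,
1976.

\bibitem{KT} T.~V.~Kuliy and V.~M.~Tkachuk, Quasi-exactly solvable potentials with three
known eigenstates, arXiv:quant-ph/9807025.

\bibitem{LMPZ1} S.~Li, I.~Marquette, S.~Post and Y.-Z.~Zhang, Quasi-exactly solvable
deformations of quantum systems associated with exceptional orthogonal polynomials,
arXiv:2609.12428.

\bibitem{LMPZ2} S.~Li, I.~Marquette, S.~Post and Y.-Z.~Zhang, A novel monomial-space method
for quasi-exact solvability, arXiv:2612.04787.

\bibitem{LMZ} S.~Li, I.~Marquette and Y.-Z.~Zhang, New quasi-exactly solvable systems from
SUSYQM and Bethe ansatz, \emph{J. Phys. A} \textbf{59} (2026), 225204; arXiv:2511.21412.

\bibitem{O} A.~A.~Oblomkov, Monodromy-free Schr\"odinger operators with quadratically
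increasing potentials, \emph{Theor. Math. Phys.} \textbf{121} (1999), 1574--1584.

\bibitem{R} M.~Razavy, An exactly soluble Schr\"odinger equation with a bistable potential,
\emph{Amer. J. Phys.} \textbf{48} (1980), 285--288.

\bibitem{Tk} V.~M.~Tkachuk, Supersymmetric approach for generating quasi-exactly solvable
potentials with arbitrary two known eigenstates, arXiv:quant-ph/0107115.

\bibitem{T} A.~V.~Turbiner, Quasi-exactly-solvable problems and $\sla(2)$ algebra,
\emph{Comm. Math. Phys.} \textbf{118} (1988), 467--474.

\end{thebibliography}

\end{document}
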